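\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Fundamental groups of moduli spaces of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit finite presentations of the orbifold fundamental groups of the moduli spaces of complex Enriques surfaces and of unnodal Enriques surfaces. Each group can be generated by twelve braid reflections and by no fewer. The proof uses a tower of Borcherds products to cut the period space down to the symmetric square of a modular curve. It also yields a presentation of the Enriques modular group.
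\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface is the quotient of a K3 surface by an involution without fixed points. The moduli space $\mathcal{M}$ of complex Enriques surfaces was described in terms of periods by Horikawa \cite{Ho} and Namikawa \cite{N}. In the formulation of Allcock \cite{A}, one takes the ten-dimensional symmetric domain of the odd unimodular lattice of signature $(10,2)$, removes the hyperplanes orthogonal to vectors of norm one, and divides by the isometries of the lattice. Removing also the hyperplanes orthogonal to vectors of norm two leaves the moduli space $\mathcal{M}^{un}$ of \emph{unnodal} Enriques surfaces, those without smooth rational curves. The orbifold fundamental groups of these quotients are the analogues for Enriques surfaces of the mapping class groups. Allcock showed that the universal orbifold cover of $\mathcal{M}$ is contractible, so its fundamental group determines its orbifold homotopy type.

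Presentations by generators and relations are known for the mapping class groups (Wajnryb \cite{Wa}, Matsumoto \cite{Ma}), for moduli of cubic surfaces and plane quartics (Looijenga \cite{Loo}), and for spaces of smooth hypersurfaces (L\"onne \cite{Lo}). Much less is known for infinite arrangements in symmetric domains. Allcock and Basak \cite{AB1}, \cite{AB2} developed a method for finding generators, applied it to a complex ball, and suggested $\mathcal{M}$ as a further case of interest. As far as we know, no presentation has been given for $\mathcal{M}$ or $\mathcal{M}^{un}$. We give one for each in Theorems \ref{main} and \ref{enr}. It has twelve generators. Apart from Artin relations and commutation relations there are five relations for $\mathcal{M}^{un}$, and one more for $\mathcal{M}$.

Our model is Zariski's way of computing the fundamental group of the complement of a projective hypersurface, which is to intersect it with a general plane. A special plane is often easier to understand than a general one, but it may give the wrong group and may even lie inside the hypersurface. The Lefschetz theorem of Goresky and MacPherson \cite{GM} repairs this: \emph{any} plane gives the right group, provided it is replaced by a small neighborhood of itself.

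For Enriques surfaces we use the Baily--Borel compactification in place of projective space. Borcherds' form $\Phi$ \cite{Bo} vanishes on a single Heegner divisor, its quasi-pullback vanishes on a single Heegner divisor of that divisor, and so on. With the help of one paramodular form at the last step, we arrive at the symmetric square $\Sigma$ of the $j$-line. Powers of these eight products extend to the whole space, so $\Sigma$ is set-theoretically a complete intersection and can serve as the special plane. A neighborhood of $\Sigma$ has three parts, which surround a zero-dimensional cusp, a one-dimensional cusp, and the interior of $\Sigma$. Their fundamental groups are closely related to Artin groups, and van Kampen's theorem assembles them. The argument is the same in signatures $(n+2,2)$ for $5 \le n \le 8$. This range includes the period space of Coble surfaces ($n=7$, see \cite{DK}).

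Section 2 fixes notation for period domains, cusps and Borcherds products. Section 3 recalls three known presentations and defines our generators. In section 4 we reduce the problem to a neighborhood of $\Sigma$, and in section 5 we compute the relations. Section 6 specializes to Enriques surfaces and treats generation by reflections.

\section{Preliminaries}

We collect here what we need about orthogonal modular varieties. General references for their compactifications are \cite{BB} and \cite{AMRT}.

\subsection{Period domains}
For $n \ge 0$ let $\Lambda_n$ be the orthogonal sum of $\Z^n$, with orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$, and two hyperbolic planes with isotropic bases $e,f$ and $e',f'$, where $(e,f)=1$ and $(e',f')=-1$. This lattice is unimodular of signature $(n+2,2)$, and it is odd if $n \ge 1$. As coordinates of $Z \in \Lambda_n \otimes \C$ we use
$$\omega_1=(Z,e), \quad \omega_2=(Z,e'), \quad \omega_3=(Z,f'), \quad \omega_4=(Z,f)$$
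and the projection $\mathfrak{z}$ of $Z$ to $\C^n$. Let $\D_n^{\bullet}$ be the cone of points
$$(\omega_1,\omega_2,\omega_3,\omega_4,\mathfrak{z}) = \omega_1 \cdot \big(1,\ \tau,\ w,\ \tau w - \tfrac12 z\cdot z,\ z\big)$$
with
$$\omega_1 \ne 0, \quad \im \tau > 0, \quad Q := \im \tau \, \im w - \tfrac12 |\im z|^2 > 0.$$
These points satisfy $(Z,Z)=0$ and $(Z,\overline{Z}) = -4|\omega_1|^2 Q$. The \textbf{period domain} $\D_n = \D_n^{\bullet}/\C^{\times}$ has coordinates $\xi = (\tau,w,z)$. We write $\Gamma_n$ for the group of isometries of $\Lambda_n$ that preserve $\D_n^{\bullet}$. For $k \le n$ we identify $\D_k$ with $\{z_{k+1} = \dots = z_n = 0\} \subseteq \D_n$. In particular $\D_0 = \mathbb{H} \times \mathbb{H}$, and $\Gamma_0/\{\pm 1\}$ is generated by $\mathrm{PSL}_2(\Z)^2$ and the interchange of $\tau$ and $w$.

A \textbf{root} is a vector $r \in \Lambda_n$ with $(r,r)=1$ (a \emph{short} root) or $(r,r)=2$ (a \emph{long} root). Its reflection $\sigma_r$ lies in $\Gamma_n$, and its \textbf{mirror} is $r^{\perp} \cap \D_n$. The mirrors are locally finite. For $\Omega \subseteq \D_n$ we write $\Omega^{\circ}$ for the complement of all mirrors in $\Omega$. By \cite{N} and \cite{A},
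$$\mathcal{M} = \big(\D_8 \setminus \text{short mirrors}\big)/\Gamma_8, \qquad \mathcal{M}^{un} = \D_8^{\circ}/\Gamma_8.$$
We give both spaces the orbifold structure defined by the effective group $\Gamma_8/\{\pm 1\}$.

\begin{rem}\label{split}
If the mirror of $r$ meets $\D_k$, then the projection of $r$ to $\Lambda_k$ is zero or has positive norm. A short root with this property therefore lies in $\Lambda_k$ or in $\Lambda_k^{\perp} = \Z^{n-k}$. For $k=0$ the same holds for long roots, because $\Lambda_0$ is even. In particular the short roots orthogonal to a point of $\D_0$ are exactly the $\pm \varepsilon_i$.
\end{rem}

\subsection{Fundamental groups}

\begin{defn}
Let a group $H$ act on a connected manifold $\Omega$ with base point $\xi_0$. The \emph{orbifold fundamental group} $\pi(\Omega,H)$ consists of the pairs $(\gamma,p)$, where $\gamma \in H$ and $p$ is a homotopy class of paths from $\xi_0$ to $\gamma \xi_0$. The product is $(\gamma,p)(\gamma',p') = (\gamma\gamma',\, p \text{ followed by } \gamma p')$.
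\end{defn}

The group we want to compute is
$$G_n = \pi(\D_n^{\circ}, \Gamma_n/\{\pm 1\}).$$
It is sometimes easier to work on the cone. If $-1 \in H \subseteq \Gamma_n$ and $\Omega^{\bullet} \subseteq \D_n^{\bullet}$ is the preimage of $\Omega$, then
$$\pi(\Omega,H/\{\pm 1\}) = \pi(\Omega^{\bullet},H)/\langle \zeta \rangle,$$
where the central element $\zeta$ consists of $-1$ and the path that multiplies the base point by $e^{\pi i u}$, $0 \le u \le 1$.

\subsection{Cusps}\label{cusps}
The space $\D_n^*$ is obtained from $\D_n$ by adding an upper half-plane for each rational isotropic plane and a point for each rational isotropic line, and it carries the Satake topology. Every point has a basis of neighborhoods that are invariant under its stabilizer and disjoint from their other translates. The Baily--Borel compactification $X_n = \D_n^*/\Gamma_n$ is the normal projective variety $\mathrm{Proj}\, M_*(\Gamma_n)$, where $M_*(\Gamma_n)$ is the ring of modular forms. Its affine cone contains $\D_n^{\bullet}/\Gamma_n$ as the complement of the cone over the boundary. For $k \le n$, restriction of forms gives a finite map $X_k \to X_n$ that sends boundary to boundary.

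We need the line $\Z e$ and the plane $I = \Z e + \Z e'$. The boundary component of $I$ consists of the points $(\tau,i\infty)$. The stabilizer of $I$ acts on it through $\mathrm{SL}_2(\Z)$ and preserves the function
$$\ell = Q/\im \tau.$$
Basic neighborhoods of $(\tau_1,i\infty)$ meet $\D_n$ in the sets where $\tau$ is close to $\tau_1$ and $\ell$ is large. Basic neighborhoods of the cusp $\Z e$ meet $\D_n$ in the saturations, under its stabilizer, of the sets $\{\im \xi \in c_0 + \mathcal{C}\}$. Here $\mathcal{C}$ is the cone of imaginary parts of points of $\D_n$, and $c_0 \in \mathcal{C}$.

\subsection{Borcherds products}
Borcherds \cite{Bo} constructed a modular form $\Phi$ of weight $4$, with a character, for $\Gamma_8$. It vanishes simply on the short mirrors and nowhere else. Its quasi-pullbacks form the tower studied by Gritsenko \cite{G}.

\begin{lem}\label{tower}
For $1 \le k \le 8$ there is a form $\Psi_k \in M_*(\Gamma_k)$ whose zero locus in $X_k$ is the image of $X_{k-1}$. For $k \le 7$ it is a cusp form.
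\end{lem}

\begin{proof}
The boundary of $X_k$ has codimension at least two, so it suffices to determine the zeros in $\D_k$. For $k \ge 2$, take a power with trivial character of the restriction of $\Phi/(z_{k+1} \cdots z_8)$ to $\D_k$. By Remark \ref{split} it vanishes exactly on the short mirrors of $\Lambda_k$. The orthogonal complement of a short root is unimodular of signature $(k+1,2)$. As $8 \nmid k-1$, it is odd and hence isometric to $\Lambda_{k-1}$. So every short mirror is a translate of $\D_{k-1}$. If $k \le 7$ and $I'$ is a primitive isotropic plane, then the definite unimodular lattice $I'^{\perp}/I'$ is $\Z^k$. Thus $I'$ is orthogonal to a short root, and $\Psi_k$ vanishes on every boundary curve and so on the whole boundary.

For $k=1$, the even sublattice of $\Lambda_1$ is $\Lambda_0 \oplus \langle 4 \rangle$, and $\Gamma_1/\{\pm 1\}$ is the paramodular group of level two extended by the Fricke involution. We take a power of the cusp form $\Delta_2$ of Gritsenko and Nikulin \cite{GN}, whose divisor is the orbit of $\{z=0\}$.
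\end{proof}

\section{Artin groups and a choice of generators}

From now on $5 \le n \le 8$ is fixed, and we drop the index $n$ from $\D,\Gamma,X,G$.

The group $W$ of isometries of $\Z e' \oplus \Z f' \oplus \Z^n$ that preserve the cone $\mathcal{C}$ is the reflection group of a hyperbolic simplex of finite volume \cite{V}. Written as linear forms in $\xi$, its simple roots are
$$\alpha_1 = w - \tau, \quad \alpha_2 = \tau - z_1 - z_2, \quad \alpha_k = z_{k-1} - z_k \ \ (3 \le k \le n), \quad \alpha_{n+1} = z_n, \quad \beta = z_1 - z_2.$$
The roots $\beta,\alpha_3,\dots,\alpha_{n+1}$ are a basis of the root system $B_n$ of $\Z^n$, whose highest root is $\theta = \varepsilon_1+\varepsilon_2$. Adding $\alpha_2$ gives the affine system. The stabilizer of $e$ in $\Gamma$ is $L \rtimes W$, where
$$L = \{(k,l,\mu) \in \Z \times \Z \times \Z^n : \ \mu \cdot \mu \text{ even}\}$$
acts on $\xi$ by translations. This $L$ is the coroot lattice, and each simple root maps it onto $\Z$. The mirrors of the roots orthogonal to $e$ are the hyperplanes $\alpha(\xi) = k$, where $\alpha$ is a root of $W$ and $k \in \Z$.

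Our base point is $\xi_0 = (5i/2,\ 9i/2,\ z_0)$ with $z_0 = i\eta\,(n,n-1,\dots,1)$. On the cone we take $\omega_1 = 1$. The number $\eta>0$ is small and will be decreased when necessary. All simple roots are positive on $\im \xi_0$.

For $\lambda \in L$, let $t_{\lambda}$ be the translation by $\lambda$ together with the straight path. For a simple root $\alpha$, let $T_{\alpha}$ be $\sigma_{\alpha}$ together with a path on which $\im \xi$ moves in a straight line, and $\alpha(\xi)$ passes from the upper to the lower half-plane through $(-1,0)$. The real part of this path can be kept arbitrarily small. The element $T_{\alpha}^2$ is a positive loop around the mirror. We call the conjugates of the $T_{\alpha}$ \textbf{braid reflections}.

Finally, $\mathrm{SL}_2(\R)$ acts on $\D^{\bullet}$ by applying one matrix to both $(\omega_1,\omega_2)$ and $(\omega_3,\omega_4)$ and fixing $\mathfrak{z}$. Table \ref{gens} lists the elements we will use. The paths of $x$ and $y$ are orbits of one-parameter subgroups of this $\mathrm{SL}_2(\R)$.

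\begin{table}[htbp]
\centering
\caption{Generators}\label{gens}
\begin{tabular}{lll}
\hline
Name & Definition & Path ($0 \le u \le 1$) \\
\hline\hline
$a_1,\dots,a_{n+1},b$ & $T_{\alpha_1},\dots,T_{\alpha_{n+1}},T_{\beta}$ & positive half turns \\
$v$ & $t_{(0,1,0)}$ & $w \mapsto w+u$ \\
$x$ & $t_{(1,0,0)}$ & $(\omega_1,\omega_2) \mapsto (\omega_1,\ \omega_2+u\omega_1)$ \\
$y$ & acts by $\tau \mapsto \tau/(1-\tau)$ & $(\omega_1,\omega_2) \mapsto (\omega_1-u\omega_2,\ \omega_2)$ \\
\hline
\end{tabular}
\end{table}

The \textbf{Artin relations} are those of the diagram
$$v \overset{4}{\text{------}} a_1 \text{------}\, a_2 \text{------} \underset{\substack{\big| \\ \textstyle b}}{a_3} \text{------}\, a_4 \text{------} \cdots \text{------}\, a_n \overset{4}{\text{------}} a_{n+1}.$$
That is, two vertices $g,g'$ commute if they are not joined, satisfy $gg'g=g'gg'$ if they are joined by a plain edge, and satisfy $(gg')^2=(g'g)^2$ if the edge is labeled $4$.

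We use three known presentations. The first is due to Brieskorn \cite{Br} (see also \cite{De}). The second is van der Lek's theorem on extended Artin groups \cite{vdL}, applied to $W$, whose Tits cone has interior $\mathcal{C}$. The third is a case of Lambropoulou's presentation of the mixed braid groups \cite{La}.

\begin{prop}\label{known}
(i) The group $\mathrm{Art}(B_n) = \pi(\C^n \setminus \text{mirrors},\, \mathrm{O}(\Z^n))$ is generated by $b,a_3,\dots,a_{n+1}$, subject to the Artin relations. The rotation of $\C^n$ through the angle $\pi$ represents
$$\Delta = (b a_3 \cdots a_{n+1})^n,$$
as does every reduced word for $-1 \in \mathrm{O}(\Z^n)$.

(ii) The group $\pi(\D \setminus \text{mirrors of roots orthogonal to } e,\ L \rtimes W)$ is generated by the $T_{\alpha}$ and the $t_{\lambda}$. The defining relations are the Artin relations among the $T_{\alpha}$, the relations $t_{\lambda}t_{\lambda'}=t_{\lambda+\lambda'}$, and
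\begin{equation}\label{lek}
T_{\alpha}t_{\lambda} = t_{\lambda}T_{\alpha} \ \text{ if } \alpha(\lambda)=0, \qquad T_{\alpha}t_{\lambda}T_{\alpha} = t_{\sigma_{\alpha}\lambda} \ \text{ if } \alpha(\lambda)=1.
\end{equation}

(iii) The braid group of two points in a twice-punctured plane is
$$\big\langle a,g_1,g_2 \ \big| \ [g_1,ag_1a] = [g_2,ag_2a] = [g_1,a^{-1}g_2a] = 1 \big\rangle.$$
Here the first point lies on the boundary of a disc that contains the punctures but not the second point. The elements $g_1,g_2$ are positive simple loops of the first point around the two punctures, such that $g_1g_2$ is the boundary of the disc. The element $a$ is the positive half twist along an arc outside the disc.
\end{prop}

\begin{rem}\label{coroots}
By \eqref{lek}, a subgroup that contains $T_{\alpha}$ and some $t_{\lambda}$ with $\alpha(\lambda)=\pm 1$ also contains the translation by the coroot of $\alpha$. Put $t = t_{(0,0,-\theta)}$. We have $\alpha_3(\theta)=1$, so we can start at $\alpha_3$ and move outward along the diagram. It follows that $t$ and the $T_{\alpha}$ generate the whole group in (ii). It also follows that $t$ and the $T_{\alpha}$ with $\alpha \neq \alpha_1$ generate a group containing every $t_{(0,l,\mu)}$.
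\end{rem}

\section{Reduction to a modular surface}

Let $\Sigma \subseteq X$ be the image of $X_0$. In this section we show that $G$ can be computed near $\Sigma$, and we deduce that it is an amalgam of three simpler groups. For $N \subseteq X$ open, $N^{\circ}$ denotes the orbifold $N \cap (\D^{\circ}/\Gamma)$. Since $X$ is normal, $N^{\circ}$ is connected whenever $N$ is.

\begin{lem}\label{extend}
If $1 \le k < n$, then every cusp form for $\Gamma_k$ has a power that extends to a modular form for $\Gamma$.
\end{lem}

\begin{proof}
We first show that $\D_k^{\bullet}/\Gamma_k \to \D^{\bullet}/\Gamma$ is an injective immersion. For $Z \in \D_k^{\bullet}$, let $E_Z$ be spanned by the short roots of $\Lambda_n$ orthogonal to $Z$. This lattice is positive-definite, so it has an orthonormal basis containing $\varepsilon_{k+1},\dots,\varepsilon_n$, and it is an orthogonal summand of $\Lambda_n$. Its group $\mathrm{O}(E_Z)$ of signed permutations fixes $Z$. Suppose $\gamma \in \Gamma$ and $\gamma Z \in \D_k^{\bullet}$. After composing $\gamma$ with an element of $\mathrm{O}(E_{\gamma Z})$, we may assume that it fixes $\varepsilon_{k+1},\dots,\varepsilon_n$. This proves injectivity.

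The stabilizers of $Z$ in $\Gamma$ and in $\Gamma_k$ are $\mathrm{O}(E_Z) \times H$ and $\mathrm{O}(E_Z \cap \Lambda_k) \times H$, with the same finite group $H$ acting on $E_Z^{\perp}$. By averaging, an invariant holomorphic germ on $\D_k^{\bullet}$ at $Z$ extends to an invariant germ on $\Lambda_k \otimes \C$. Such a germ is an $H$-invariant function of the coordinates on $E_Z^{\perp} \otimes \C$ and of the elementary symmetric polynomials in the squares of the coordinates on $E_Z \cap \Lambda_k$. Replacing these by the elementary symmetric polynomials in the squares of all coordinates on $E_Z$ gives an invariant extension to $\Lambda_n \otimes \C$. So the map on local rings is surjective.

The finite map of affine cones is therefore a closed immersion away from the boundary. Let $A \subseteq M_*(\Gamma_k)$ be the subring of forms that extend. Its conductor $\{F : F \cdot M_*(\Gamma_k) \subseteq A\}$ is an ideal of $M_*(\Gamma_k)$ whose zero locus lies in the cone over the boundary. By the Nullstellensatz it contains a power of every cusp form.
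\end{proof}

\begin{prop}\label{lef}
The surface $\Sigma$ is the common zero locus of $n$ modular forms. It has arbitrarily small connected open neighborhoods $N \subseteq X$ for which $\pi_1^{orb}(N^{\circ}) \to G$ is an isomorphism.
\end{prop}

The first statement can also be extracted from the description of $M_*(\Gamma)$ by Wang and Williams \cite{WW}.

\begin{proof}
Let $F_n = \Psi_n$, and for $1 \le k<n$ let $F_k$ be an extension of a power of $\Psi_k$. By Lemma \ref{tower} and descending induction on $k$, the common zero locus of $F_k,\dots,F_n$ is the image of $X_{k-1}$. This proves the first statement.

Pass to powers so that the $F_k$ have the same, sufficiently divisible, weight. Adding further forms of that weight gives a finite map $X \to \mathbb{P}^m$ under which $\Sigma$ is the preimage of a linear subspace of codimension $n$. We use the following case of \cite[Part II, Theorem 1.2]{GM}. Let $Y$ be a smooth connected variety of dimension $d$, let $Y \to \mathbb{P}^m$ be a morphism with finite fibers, and let $Y_{\delta}$ be the preimage of the $\delta$-neighborhood of an arbitrary linear subspace of codimension $c$. Then, for small $\delta$, the map $\pi_i(Y_{\delta}) \to \pi_i(Y)$ is bijective for $i < d-c$.

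Take $Y = \D^{\circ}/\Gamma'$, where $\Gamma' \subseteq \Gamma/\{\pm 1\}$ is torsion-free, normal and of finite index. Here $d-c=2$, so $Y_{\delta}$ is connected and has the same fundamental group as $Y$. Let $N \subseteq X$ be the preimage of the $\delta$-neighborhood. Then $\pi_1^{orb}(N^{\circ})$ and $G$ are extensions of the same finite group by $\pi_1(Y_{\delta})$ and $\pi_1(Y)$, and the claim follows.
\end{proof}

Next we describe three kinds of neighborhoods. Let $\Gamma_P,\Gamma_J,\Gamma_K$ be the stabilizers in $\Gamma$ of $\Z e$, $I$ and $\Lambda_0$. Thus $\Gamma_K = \Gamma_0 \times \mathrm{O}(\Z^n)$. Write $h(\tau) = \max_{\gamma \in \mathrm{SL}_2(\Z)} \im \gamma\tau$, and put
$$\Omega_P = \{Q>1\}, \qquad \Omega_J = \{\ell > \max(h(\tau),2)\}.$$
These sets are invariant under $\Gamma_P$ and $\Gamma_J$ respectively. By a \emph{tube} over an open subset of $\D_0$ we mean the image, under the normal exponential map, of a disc bundle of variable radius. By Remark \ref{split} there is a $\Gamma_K$-invariant tube $\Omega_K$ over $\D_0$ that meets only the mirrors of roots in $\Lambda_0$ or in $\Z^n$.

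\begin{lem}\label{mirrors}
A root whose mirror meets $\Omega_P$ is orthogonal to $e$. A root whose mirror meets $\Omega_J$ is orthogonal to $I$.
\end{lem}

\begin{proof}
Let $Z$ be orthogonal to the root $r$, with $\omega_1=1$, and let $\nu$ be a real isotropic vector. The projection of $\nu$ to the plane spanned by $\re Z$ and $\im Z$ has norm $-|(Z,\nu)|^2/2Q$. Its projection to the orthogonal complement, which is positive-definite and contains $r$, has the opposite norm. Hence
$$(r,\nu)^2 \le |(Z,\nu)|^2/Q.$$
Taking $\nu=e$ gives the first claim. For the second we may assume that $\tau$ lies in the standard fundamental domain. Then $Q = \ell \im \tau > 1$, so $(r,e)=0$. Taking $\nu = e' - (\re \tau) e$ now gives $(r,e')^2 \le \im \tau/\ell < 1$.
\end{proof}

For the overlaps we put $\Gamma_{PJ} = \Gamma_P \cap \Gamma_J$, and similarly for the other pairs. We use the following invariant open sets:
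\begin{itemize}
\item $\Omega_{PJ} = \Omega_J \cap \{\im \tau > 1\}$, which is contained in $\Omega_P$;
\item a tube $\Omega_{PK} \subseteq \Omega_P \cap \Omega_K$ over $\{\im \tau > 1,\ \im w > 1\}$;
\item a tube $\Omega_{JK} \subseteq \Omega_J \cap \Omega_K$ over $\D_0 \cap \Omega_J$.
\end{itemize}
All six sets contain $\xi_0$. For each of the six indices $S$, let $G_S = \pi(\Omega_S^{\circ},\Gamma_S/\{\pm 1\})$.

\begin{thrm}\label{amalgam}
The group $G$ is the quotient of the free product $G_P * G_J * G_K$ obtained by identifying the two images of each of $G_{PJ}$, $G_{PK}$ and $G_{JK}$.
\end{thrm}

\begin{proof}
Call this quotient $G'$, and let $\varphi : G' \to G$ be the natural map. We will construct a homomorphism to $G'$ from the fundamental group of a neighborhood of $\Sigma$.

(i) \emph{A cover of $\Sigma$.} By the last sentence of Remark \ref{split}, an element of $\Gamma$ that carries a point of $\D_0$ into $\D_0$ lies in $\Gamma_K$. Together with the description of the boundary component of $I$, this shows that $X_0 \to \Sigma$ is a homeomorphism. So a point of $\Sigma$ is an unordered pair of points of the compactified $j$-line. Let $h_1 \le h_2 \le \infty$ be the two values of $h$ on this pair. The open sets
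$$O_P = \{h_1>2\}, \qquad O_J = \{h_1<3,\ h_2>4\}, \qquad O_K = \{h_1<3,\ h_2<5\}$$
cover $\Sigma$. Each of them, and each of their intersections, is the image of a product of two discs or annuli and is therefore connected. Their closures are the images of the following subsets of the closure of $\D_0$ in $\D^*$, where $\tau$ and $w$ are allowed to be $i\infty$:
$$C_P = \{\im \tau \ge 2,\ \im w \ge 2\}, \quad C_J = \{h(\tau) \le 3,\ \im w \ge 4\}, \quad C_K = \{h_1 \le 3,\ h_2 \le 5\}.$$
For a double index $S$, let $O_S$ and $C_S$ be the corresponding intersections. Then the image of $C_S$ again contains $\overline{O_S}$.

(ii) \emph{If $\gamma \in \Gamma$ and $\gamma C_S$ meets $C_S$, then $\gamma \in \Gamma_S$.} It suffices to treat single indices. Suppose first that the two sets meet in $\D_0$, so that $\gamma \in \Gamma_K$. For $S=P$, the element $\gamma$ acts on $(\tau,w)$ by translations and possibly the interchange, so it preserves $\Z e$. For $S=J$, it cannot interchange the factors and it acts on $w$ by a translation, so it preserves $I$.

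Now suppose they meet in the boundary. The claim is clear for $S=J$, and for $S=P$ at the zero-dimensional cusp. In the remaining case $S=P$, and after multiplying $\gamma$ by $\sigma_{\alpha_1} \in \Gamma_P$ on either side if necessary, $\gamma$ relates two points $(\tau,i\infty)$ with $\im \tau \ge 2$. Then $\gamma$ preserves $I$ and acts on $\tau$ by a translation, so it preserves $\Z e$.

(iii) \emph{Local lifts.} The image of $C_S$ in $\D^*/\Gamma_S$ is compact. By (ii), the map $\D^*/\Gamma_S \to X$ is injective on this image, and near each of its points it is a local homeomorphism that preserves stabilizers. Since $X$ is Hausdorff, the map is an open embedding, preserving stabilizers, on some neighborhood $V_S$ of the image. By section \ref{cusps} we may shrink $V_S$ so that its non-boundary points lie in $\Omega_S/\Gamma_S$. For a double index, we also shrink it so that it maps into the sets $V$ of both single indices.

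Triangulate $X$ with $\Sigma$ as a full subcomplex. Let $N^{\epsilon}$ be the set of points whose barycentric coordinates at the vertices outside $\Sigma$ have sum less than $\epsilon$. Let $N_S^{\epsilon}$ be the preimage of $O_S$ under the standard deformation retraction $N^{\epsilon} \to \Sigma$. The sets $N_P^{\epsilon},N_J^{\epsilon},N_K^{\epsilon}$ cover $N^{\epsilon}$. They and all their intersections are connected, and they contain the image of $\xi_0$ if $\eta$ is small. For small $\epsilon$, each $N_S^{\epsilon}$ lies in the image of $V_S$. This gives compatible homomorphisms
$$\pi_1^{orb}\big((N_S^{\epsilon})^{\circ}\big) \longrightarrow G_S.$$
By van Kampen's theorem they combine to a homomorphism $\psi : \pi_1^{orb}((N^{\epsilon})^{\circ}) \to G'$, and $\varphi \psi$ is the natural map to $G$.

(iv) \emph{The map $\psi$ is surjective for every small $\epsilon$.} By Lemma \ref{mirrors}, multiplying $\im \xi$ by a number greater than one preserves $\Omega_P^{\circ}$. This operation commutes with $\Gamma_P$ and moves any path into a given neighborhood of the cusp $\Z e$. So $\pi_1^{orb}((N_P^{\epsilon})^{\circ}) \to G_P$ is surjective. The path of $y$ lies over $N_K^{\epsilon}$ if $\eta$ is small, since $h(\tau) \le 5/2$ along it. Lemmas \ref{K} and \ref{J} below, whose proofs do not use this theorem, show that $G'$ is generated by $G_P$ and $y$.

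Finally, choose $N \subseteq N^{\epsilon}$ as in Proposition \ref{lef}. It contains $N^{\epsilon'}$ for some $\epsilon'$, so the composite $\pi_1^{orb}(N^{\circ}) \to \pi_1^{orb}((N^{\epsilon})^{\circ}) \to G'$ is surjective by (iv). Its composition with $\varphi$ is bijective. Therefore $\varphi$ is bijective.
\end{proof}

\section{Generators and relations}

In this section we compute $G_P$, $G_K$ and $G_J$ and combine them. Define words in the generators by
$$u_0 = v, \qquad u_k = a_k u_{k-1} a_k \ \ (1 \le k \le n), \qquad x = u_1, \qquad s = xyx.$$
The formula for $x$ agrees with Table \ref{gens} by \eqref{lek}. The relations that will appear are
\begin{align}
b u_3 b \, (u_n a_{n+1})^2 &= u_0u_1u_2u_3; \tag{R1} \\
xyx &= yxy; \tag{R2} \\
(xy)^3 &= (b a_3 a_4 \cdots a_{n+1})^n; \tag{R3} \\
(a_1 xyx)^2 &= (xyx\, a_1)^2; \tag{R4} \\
(a_2 xy)^3 &= v b\, (a_4 a_5 \cdots a_{n+1})^{n-2}. \tag{R5}
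\end{align}
Given (R2), relation (R3) reads $s^2=\Delta$.

\begin{lem}\label{P}
The group $G_P$ is generated by $v,b,a_1,\dots,a_{n+1}$, subject to the Artin relations and \textup{(R1)}.
\end{lem}

\begin{proof}
By Lemma \ref{mirrors} and scaling of $\im \xi$, the group $G_P$ is the one in Proposition \ref{known}(ii). The lattice $L$ has the basis
$$\lambda_0 = (0,1,0), \quad \lambda_1 = (1,0,0), \quad \lambda_k = (1,1,\varepsilon_1+\varepsilon_k) \ \ (2 \le k \le n), \quad \kappa = (2,2,2\varepsilon_1).$$
From \eqref{lek} we get $u_k = t_{\lambda_k}$, $(u_na_{n+1})^2 = t_{\kappa}$ and $bu_3b = t_{(1,1,\varepsilon_2+\varepsilon_3)}$. So the listed elements generate $G_P$ and satisfy (R1). The Artin relations involving $v$ also follow from \eqref{lek}.

Conversely, consider the abstract group with the stated presentation, and put $c = (u_na_{n+1})^2$. We must show that $u_0,\dots,u_n,c$ commute and satisfy \eqref{lek}. For each simple root $\alpha$, it is enough to check the first relation in \eqref{lek} on generators of $\ker \alpha$, and the second for one $\lambda$.

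We use the standard identities in the Artin group of type $B$ generated by $v,a_1,\dots,a_n$. The $u_j$ commute with each other, and for $k \le n$ the generator $a_k$ commutes with $u_{k-1}u_k$ and with $u_j$ for $j \ne k-1,k$.

Both $u_n$ and $a_{n+1}$ commute with $v,a_1,\dots,a_{n-1}$, so $c$ does too. By (R1), $c$ is also a word in $v,b,a_1,a_2,a_3$. As $n \ge 5$, it therefore commutes with $a_n$ and $a_{n+1}$. So $c$ commutes with all $a_k$ and all $u_k$. This gives \eqref{lek} for $\alpha_1,\dots,\alpha_n$. It also gives it for $\alpha_{n+1}$, because $a_{n+1}$ commutes with $u_0,\dots,u_{n-1},c$ and $a_{n+1}u_na_{n+1} = u_n^{-1}c$.

It remains to treat $\beta$. Its kernel is generated by $\lambda_0,\lambda_1,\lambda_2$, by $\lambda_k-\lambda_3$ for $4 \le k \le n$, and by $2\lambda_3-\kappa$. The Artin relations show that $b$ commutes with $u_0,u_1,u_2$. With $d = u_0u_1u_2c^{-1}$, relation (R1) reads $bu_3b = du_3$, which is the second relation in \eqref{lek}. Since $a_4,\dots,a_n$ commute with $b$ and $d$, it follows that $bu_kb = du_k$ for $3 \le k \le n$. Hence $b$ commutes with $u_ku_3^{-1}$. Finally, $u_3$ commutes with $bu_3b$, so $b$ commutes with $(bu_3)^2 = du_3^2$ and therefore with $u_3^2c^{-1}$.
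\end{proof}

\begin{lem}\label{K}
The group $G_K$ is generated by $\mathrm{Art}(B_n)$ and $x,y,a_1$, subject to \textup{(R2)}, \textup{(R3)}, \textup{(R4)} and the following relations: $x,y,a_1$ commute with $\mathrm{Art}(B_n)$, and $v = a_1^{-1}xa_1^{-1}$ commutes with $x$ and $y$.

The group $G_{PK}$ is generated by $\mathrm{Art}(B_n)$ and $v,x,a_1$. The group $G_{JK}$ is generated by $\mathrm{Art}(B_n)$ and $v,x,y$.
\end{lem}

\begin{proof}
The normal bundle of $\D_0$ is $(\D_0^{\bullet} \times \C^n)/\C^{\times}$, with $\C^{\times}$ scaling both factors. The exponential map is $\Gamma_K$-equivariant, so it matches the fixed loci of reflections. Therefore
$$G_K = \big(H \times \mathrm{Art}(B_n)\big)/\langle \zeta \rangle, \qquad H = \pi(\D_0^{\bullet} \setminus \text{mirrors of } \Lambda_0,\ \Gamma_0).$$
The identity $a_1va_1=x$ holds in $H$, because on the path of $a_1va_1$ the function $w-\tau$ crosses the real axis twice, both times in $(-1,0)$, and the two crossings cancel.

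The preimage of $\mathrm{SL}_2(\Z)$ in the universal cover of $\mathrm{SL}_2(\R)$ is the braid group $\mathrm{Br}_3 = \langle x,y \mid xyx=yxy \rangle$. The region $\{h(\tau)<3\} \subseteq \mathbb{H}$ is contractible, so (R2) holds in $H$. The element $s$ acts by $(\omega_1,\omega_2) \mapsto (-\omega_2,\omega_1)$, and its path turns the basis $(1,i)$ through the angle $-\pi/2$. Thus $s^2$ is the rotation of $\D_0^{\bullet}$ through $-\pi$. In particular it is central in $H$, and
\begin{equation}\label{zeta}
\zeta = s^{-2}\Delta.
\end{equation}

The mirrors of $\Lambda_0$ form the locus $j(\tau)=j(w)$. So $H/\langle s^2 \rangle$ is the braid group of two points in the $j$-line, with orbifold points of orders $2$ and $3$ at $1728$ and $0$. It is obtained from Proposition \ref{known}(iii) by adding the relations $g_1^2=g_2^3=1$. Here $a=a_1$, and we can take $g_1=s$ and $g_1g_2=x^{-1}$. Then
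$$v^{-1} = ag_1g_2a = (ag_1a)(a^{-1}g_2a) = (ag_1a^{-1})(ag_2a).$$
The relation $[g_1,ag_1a]=1$ is (R4). Given this, $[g_1,a^{-1}g_2a]=1$ is equivalent to $[g_1,v]=1$. Given both, $[g_2,ag_2a]=1$ is equivalent to $[g_2,v]=1$. Hence $H/\langle s^2\rangle$ is generated by $x,y,a_1$, subject to (R2), (R4) and $s^2 = [v,x] = [v,y] = 1$.

The product of the elliptic discriminant forms in $\tau$ and in $w$ defines a nowhere vanishing $\Gamma_0$-invariant function on $\D_0^{\bullet}$, homogeneous of degree $-12$. Its winding number is a homomorphism $H \to \Z$ that is nonzero on $s^2$. So a commutator that lies in $\langle s^2 \rangle$ is trivial. It follows that $H$ is presented by (R2), (R4) and $[s^2,a_1]=[v,x]=[v,y]=1$. By \eqref{zeta}, dividing by $\zeta$ imposes (R3), and this makes $[s^2,a_1]=1$ redundant.

The groups $G_{PK}$ and $G_{JK}$ are generated by the group $\mathrm{Art}(B_n)$ of a normal disc and by lifts of generators for the base of the tube. For $\Omega_{PK}$ the base is a convex set, with the locus $w-\tau \in \Z$ removed, modulo translations and the interchange. Its group is generated by $v,x,a_1$. For $\Omega_{JK}$ the base is contractible and its group is $\mathrm{PSL}_2(\Z) \times \Z$, which is generated by $x,y,v$.
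\end{proof}

The next lemma is a geometric form of the action of $\mathrm{Br}_3$ on a double affine Artin group, which goes back to Cherednik; see \cite{IS}. We derive the formulas directly, since we need them for our particular paths.

\begin{lem}\label{J}
The group $G_J$ is obtained from $G_{PJ}$ by adjoining a generator $y$, subject to \textup{(R2)}, \textup{(R3)}, \textup{(R5)} and the relations that $y$ commutes with $v,b,a_2,\dots,a_{n+1}$.
\end{lem}

\begin{proof}
Translating $w$ in the imaginary direction commutes with $\Gamma_J$. By Lemma \ref{mirrors} we may therefore compute in all of $\D$, with only the mirrors of roots orthogonal to $I$ removed. We work on the cone and write
$$\mathfrak{z} = p\,\omega_1 + q\,\omega_2, \qquad p,q \in \R^n.$$
Forgetting $w$, which runs through a half-plane, leaves the product of the space of oriented bases $(\omega_1,\omega_2)$ of $\C$ with
$$F = \{(p,q) : \ \text{no root $\alpha$ of $B_n$ has } \alpha(p) \in \Z \text{ and } \alpha(q) \in \Z\}.$$
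The base point of $F$ is $(0,q_0)$, with $q_0$ small and strictly dominant. Let $\mathcal{A} = \pi(F,\Gamma_I)$, where $\Gamma_I$ is the pointwise stabilizer of $I$. The group on the cone is an extension of $\mathrm{Br}_3$ by $\mathcal{A}$. The homotopies that prove (R2) and \eqref{zeta} take place in a thin tube, so these identities hold here as well. Consequently
$$G_J = (\mathcal{A} \rtimes \mathrm{Br}_3)/\langle s^{-2}\Delta \rangle, \qquad G_{PJ} = \mathcal{A} \rtimes \langle x \rangle.$$
It remains to find generators of $\mathcal{A}$ and to compute their conjugates by $y$.

(i) \emph{Generators.} On a general path in $F$, the coordinate $q$ crosses the walls of the affine Weyl group one at a time. The part of $F$ over an open alcove is convex, so an element whose path crosses no wall is a translation $t_{(0,l,\mu)}$. Otherwise the first crossing is that of $t_{\lambda}T_{\alpha}$, for some simple root $\alpha \ne \alpha_1$ and some $\lambda=(0,0,\mu)$. By induction on the number of crossings and Remark \ref{coroots}, the group $\mathcal{A}$ is generated by $b,a_2,\dots,a_{n+1}$ and $t = t_{(0,0,-\theta)}$.

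(ii) \emph{The commutation relations.} The one-parameter group defining $y$ fixes $\omega_2$, $\mathfrak{z}$ and $\im(\omega_1/\omega_2)$, and it commutes with $\sigma_{\alpha}$ for every simple root $\alpha \ne \alpha_1$. On the path of $T_{\alpha}$, the vector $\mathfrak{z}/\omega_2$ can be kept arbitrarily close to $\R^n$. Now move this path by the one-parameter group. For a root $\alpha'$ of $B_n$, an equation $\alpha'(\mathfrak{z}) = k\omega_1+l\omega_2$ with $k,l \in \Z$ then forces $k=0$, and so it would already hold on the original path. Thus no mirror is met, and $y$ commutes with $T_{\alpha}$. It also commutes with $v$, since real translations of $w$ centralize $\Gamma_J$ and preserve these mirrors.

(iii) \emph{The conjugate of $t$.} Put
$$R = a_3 \cdots a_n a_{n+1} a_n \cdots a_3, \qquad \rho = RbR.$$
The word $R$ maps to the reflection in $\varepsilon_2$, so $\rho$ maps to $\sigma_{\theta}$. It has $4n-5$ letters. We claim that
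\begin{equation}\label{conj}
sts^{-1} = \rho\, a_2.
\end{equation}
The two sides have the same underlying isometry. Indeed $t$ acts as $\sigma_{\theta}\sigma_{e-\theta}$, and $s$ fixes $\theta$ and carries $e-\theta$ to the root $e'-\theta$, which defines $\alpha_2$.

On $F$, the element $s$ acts by $(p,q) \mapsto (-q,p)$. Its path runs from $(0,q_0)$ to $(-q_0,0)$ through points $(-c_1q_0,c_2q_0)$ with $0 \le c_1,c_2 \le 1$. The path of $sts^{-1}$ therefore goes from $(0,q_0)$ to $(-q_0,0)$, then straight to $(-q_0,-\theta)$, and then back to $(0,q_0-\theta)$. No mirror meets the set where $p=-c_1q_0$ with $0<c_1\le 1$. So the path is homotopic to one on which $p$ is a small negative multiple of $q_0$, except at the two ends, while $q$ follows a slight perturbation of the segment from $q_0$ to $q_0-\theta$.

Suppose this segment crosses a wall $\alpha(q)=k$, with $\alpha$ a positive root of $B_n$. Then $\alpha(q)$ is decreasing, so $\alpha(z)-k\tau$ passes from the upper to the lower half-plane through $(-1,0)$. Every crossing is thus a positive half turn, and $sts^{-1}$ is given by a reduced word for $\sigma_{\theta}\sigma_{\alpha_2}$. The number of walls crossed is $\sum_{\alpha>0}\alpha(\theta) = 4n-4$. Hence $\rho a_2$ is also a reduced word for this element, and \eqref{conj} follows. Since $x$ commutes with $t$, equation \eqref{conj} says that $yty^{-1} = x^{-1}\rho a_2x$. This completes a presentation of $G_J$ over $G_{PJ}$.

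(iv) \emph{Given the other relations, \eqref{conj} is equivalent to \textup{(R5)}.} We have $t = vxu_2^{-1} = vx^2(xa_2)^{-2}$ and $(xy)x(xy)^{-1}=y$. So \eqref{conj} can be written
$$vy^2 = \rho\, a_2\, xy\,(xa_2)^2 (xy)^{-1}.$$
Multiply on the right by $s^2=(xy)^3$. By (R2) and $[y,a_2]=1$,
$$a_2\,xy\,(xa_2)^2(xy)^2 = a_2(xyx)a_2xa_2(xyx)y = y\,(a_2xy)^3\,y.$$
As $y$ commutes with $v,\rho,s^2$, the relation becomes $vs^2 = \rho\,(a_2xy)^3$. The word $\rho\, b\,(a_4\cdots a_{n+1})^{n-2}$ maps to $-1 \in \mathrm{O}(\Z^n)$ and has $(4n-5)+1+(n-2)^2 = n^2$ letters. It is therefore reduced and equals $\Delta = s^2$. Since $v$ commutes with $\rho$, cancelling $\rho$ gives (R5). All of these steps are reversible.
\end{proof}

\begin{thrm}\label{main}
For $5 \le n \le 8$, the group $G_n$ is generated by the $n+4$ elements
$$y,\ v,\ b,\ a_1,\dots,a_{n+1}.$$
A complete set of relations consists of the Artin relations among $v,b,a_1,\dots,a_{n+1}$, the relations that $y$ commutes with $v,b,a_2,\dots,a_{n+1}$, and \textup{(R1)--(R5)}.
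\end{thrm}

\begin{proof}
We apply Theorem \ref{amalgam}. By Lemmas \ref{P} and \ref{J}, the amalgam of $G_P$ and $G_J$ over $G_{PJ}$ has the stated presentation with (R4) omitted. By the second part of Lemma \ref{K}, the groups $G_{PK}$ and $G_{JK}$ identify each generator of $G_K$ with the element of the same name in this amalgam, and they impose nothing else. Every defining relation of $G_K$ other than (R4) already holds in the amalgam.
\end{proof}

\section{Enriques surfaces and braid reflections}

We now take $n=8$. The generator $a_9$ lies over a reflection in a short root, so it is the monodromy around the divisor that is missing from $\mathcal{M}$. The generators $b,a_1,\dots,a_8$ belong to the divisor of nodal Enriques surfaces.

\begin{thrm}\label{enr}
The group $\pi_1^{orb}(\mathcal{M}^{un})$ has the presentation of Theorem \ref{main} with $n=8$. Adding the relation $a_1^2=1$ gives a presentation of $\pi_1^{orb}(\mathcal{M})$. Adding both $a_1^2=1$ and $a_9^2=1$ gives a presentation of the modular group $\Gamma_8/\{\pm 1\}$.
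\end{thrm}

\begin{proof}
The first statement holds by definition. Putting back one orbit of mirrors divides the fundamental group by the normal closure of a loop around one of them. The short mirrors form a single orbit, by the proof of Lemma \ref{tower}. So do the long mirrors, by Eichler's criterion: the long roots have divisor one in the even sublattice $\Lambda_0 \oplus D_8$, which contains two hyperbolic planes. The corresponding loops are $a_9^2$ and $a_1^2$. After all mirrors are put back we are left with $\D_8$, which is contractible.
\end{proof}

The next result is analogous to Humphries' theorem \cite{Hu} on the least number of Dehn twists that generate a mapping class group.

\begin{prop}
Each of the three groups in Theorem \ref{enr} is generated by the twelve braid reflections
$$b,\ a_1,\dots,a_9,\ s^{-1}a_1s,\ s^{-1}a_2s.$$
None of them can be generated by fewer braid reflections.
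\end{prop}

\begin{proof}
Let $H \subseteq G_8$ be the subgroup that these elements generate. Since $s$ commutes with $\mathrm{Art}(B_8)$, equation \eqref{conj} gives $t = \rho\, s^{-1}a_2s \in H$. By Remark \ref{coroots}, $H$ contains the image of $G_P$, and hence that of $\mathcal{A}$. As $s$ normalizes $\mathcal{A}$, the group $H$ contains $s^{-1}ts$. It also contains every $s^{-1}T_{\alpha}s$, so by Remark \ref{coroots} again it contains $s^{-1}xs=y$. Thus $H=G_8$.

Any eleven reflections fix a nonzero vector in the twelve-dimensional space $\Lambda_8 \otimes \R$. Together with $-1$ they preserve a line, whereas $\Gamma_8$ acts irreducibly.
\end{proof}

\begin{rem}
Abelianizing gives an independent check on the relations. Let $A$ be the common class of $b,a_1,\dots,a_8$ and let $B$ be the class of $a_9$. Then (R1) gives $v = 28A+2B$, and (R2) gives $y = x = 30A+2B$. Each of (R3) and (R5) reduces to
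$$124A+4B=0.$$
The abelianizations of $\pi_1^{orb}(\mathcal{M}^{un})$ and $\pi_1^{orb}(\mathcal{M})$ are therefore $\Z \oplus \Z/4$ and $\Z/2 \oplus \Z/4$. The coefficients $4$ and $124$ are, as they must be, the weights of Borcherds' form $\Phi$ and of Kond\=o's form \cite{Ko} that vanishes on the nodal divisor.
\end{rem}

\end{document}
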